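\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}

\title[Weakly locally projective amalgams with lines of size three]{The weakly locally projective amalgams with lines of size three in rank at least seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B25, 05C25, 20E06, 51E24}

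\begin{document}

\begin{abstract}
We consider groups acting with finite stabilisers on connected bipartite graphs, with local actions $L_n(2)$ of degree $2^n-1$ and $S_3$ of degree $3$. Such actions arise from the tilde geometries of $M_{24}$, $He$, $Co_1$ and the Monster. We prove an analogue of Trofimov's theorem for them when $n\geq 7$, assuming that the kernel of the first local action is a $2$-group, as it is whenever the graph comes from a geometry. We then show that there are exactly $2n+1$ amalgams: one in $L_{n+1}(2)$, one in $Sp_{2n}(2)$, and $2n-1$ arising from the ternary Hamming graph and the Reed--Muller codes. Nothing is assumed about the distance factors or the rank $2$ residue. The Monster shows that the result fails for $n=5$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Delta$ be a connected graph and $G$ a group of automorphisms of $\Delta$ with finite vertex stabilisers. For a vertex $v$, write $\Delta(v)$ for its neighbourhood, $G(v)$ for its stabiliser, and $G_i(v)$ for the subgroup fixing every vertex at distance at most $i$ from $v$. The quotients $G_i(v)/G_{i+1}(v)$ are the \emph{distance factors}. Following Giudici, Ivanov, Morgan and Praeger \cite{GIMP}, we call the action \emph{weakly locally projective} if each $G(v)$ induces on $\Delta(v)$ a group between some $L_m(q)$ and $\mathrm{P\Gamma L}(m,q)$, acting on projective points. It is \emph{locally projective} if it is also vertex-transitive.

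This paper concerns the type $(n,2;2,2)$. Here every edge joins a vertex $x$ of valency $2^n-1$, with local action $L_n(2)$, to a vertex $w$ of valency $3$, with local action $S_3$. The \emph{amalgam} of the action is $\{G(x),G(w)\}$. The interest of this type comes from the following construction of \cite{GIMP}.

\begin{construction}\label{con}
Take a residually connected geometry with a string diagram on the types $1,\dots,n$. Suppose that the residue of an element of type $1$ is the projective geometry of $\F^n$, and that each element of type $2$ is incident with three of type $1$. Let $\cY$ be the rank $2$ residue of type $\{1,2\}$. Let $G$ be a flag-transitive group with finite stabilisers, inducing $L_n(2)$ and $S_3$ on these two configurations. Then $G$ is weakly locally projective of type $(n,2;2,2)$ on the incidence graph of the elements of types $1$ and $2$.
\end{construction}

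If $\cY$ is the tilde geometry, this gives actions of $M_{24}$ and $He$ for $n=3$, of $Co_1$ for $n=4$, and of the Monster for $n=5$. We say that an action of type $(n,2;2,2)$ has \emph{collineation type} if $G_1(x)$ is a $2$-group. Every action given by Construction~\ref{con} has collineation type (Lemma~\ref{lem:geom}).

The locally projective case is well understood. Trofimov \cite{Trof} determined the possible distance factors. Using his theorem, Ivanov and Shpectorov \cite{IS04} classified the amalgams attached to geometries with lines of size two. They found two infinite series, in $AGL_n(2)$ and $O^+_{2n}(2)$, and twelve exceptions with $n\leq 5$.

For lines of size three, the case $n=2$ is Goldschmidt's theorem \cite{Gold}. Giudici, Ivanov, Morgan and Praeger pointed out the lack of an analogue of Trofimov's theorem. They therefore prescribed the distance factors, and determined the amalgams with $n=3$ and the factors of $M_{24}$ and $He$. Ivanov \cite{Iv21,Iv23} has studied general $n$ under further hypotheses on the residues and stabilisers, by means of subgraphs with lines of size two. The classification of tilde geometries \cite{IS02} takes $\cY$ as given.

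Our first result is the missing analogue for $n\geq 7$.

\begin{theorem}\label{thm:A}
Let $n\geq 7$, and let the action of $G$ on $\Delta$ be weakly locally projective of type $(n,2;2,2)$ and of collineation type. Let $x$ have valency $2^n-1$. Then $G_3(x)=1$, the group $G_1(x)$ is elementary abelian, and one of the following holds.
\begin{itemize}
\item[(1)] $G_2(x)=1$ and $G_1(x)$ has rank $\epsilon+\binom n1+\dots+\binom nk$, where $0\leq k\leq n-1$, $\epsilon\in\{0,1\}$ and $(k,\epsilon)\neq(0,0)$.
\item[(2)] $G_1(x)/G_2(x)\cong C_2^n$ and $G_2(x)\cong C_2^{n(n-1)/2}$.
\end{itemize}
\end{theorem}

The second result identifies the amalgams.

\begin{theorem}\label{thm:B}
For each $n\geq7$, the actions in Theorem~\ref{thm:A} give exactly $2n+1$ amalgams up to isomorphism. They are the amalgams of
\begin{itemize}
\item[(1)] $L_{n+1}(2)$, acting on the points and lines of its projective space;
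\item[(2)] $Sp_{2n}(2)$, acting on the points and lines of its dual polar space;
\item[(3)] $C_3^{2^n-1}\rtimes(\cC\rtimes L_n(2))$, acting on the vertices and triangles of the Hamming graph $H(2^n-1,3)$, where $\cC$ is one of the $2n-1$ nonzero $L_n(2)$-invariant binary codes of length $2^n-1$.
\end{itemize}
\end{theorem}

One aim of such a classification is to restrict the residue $\cY$.

\begin{corollary}\label{cor}
In Construction~\ref{con} with $n\geq 7$, either $G(w)$ has a normal subgroup of order $3$, or $\cY$ covers the Fano plane or the generalised quadrangle of order $(2,2)$.
\end{corollary}

For the Monster we have $n=5$ and $|G_1(x)|=2^{36}$, so both theorems fail for $n=5$. We do not settle $n=6$, and we do not treat actions that are not of collineation type.

The proof uses the critical distance of the amalgam method \cite{Gold,DS}, and the standard comparison there between the index of a centraliser and the noncentral chief factors. The subgroups $K(W)$ below come from the theory of geometric subgraphs \cite[Chapter 9]{Iv99}. We bound the index by counting paths (Lemma~\ref{lem:count}). We then show that the successive normal closures of a minimal normal subgroup of $G(x)$ are forced to acquire chief factors that violate this bound (Lemmas~\ref{lem:start} and~\ref{lem:grow}). Neither Trofimov's theorem nor Goldschmidt's is used.

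\section{Points, lines and modules}

Until Section~\ref{sec:comp} we assume the hypotheses of Theorem~\ref{thm:A}. Passing to the universal cover changes neither the amalgam nor the distance factors, so we take $\Delta$ to be a tree. Vertices of valency $2^n-1$ are \emph{points}, and the others are \emph{lines}. For points $u,u'$ let $\delta(u,u')$ be half their distance in $\Delta$. They are \emph{collinear} if $\delta(u,u')=1$.

For a point $u$ put $Q_u=G_1(u)$, and identify $\Delta(u)$ with the nonzero vectors of an $n$-dimensional $\F$-space $V_u$. For a line $v$ put $R_v=O_2(G_1(v))$. Fix a line $w$ with points $x,y,y'$, and set
\[
H=G(x),\quad M=G(w),\quad B=H\cap M,\quad M_1=G_1(w),\quad Q=Q_x,\quad R=R_w .
\]
Write $V=V_x$, $V_0=V/\la w\ra$, $L=H/Q=\GL(V)$ and $L_0=\GL(V_0)$. Then $P=B/Q=U\rtimes L_0$ is perfect. Here $U$ is the group of transvections $v\mapsto v+f(v)w$ with \emph{centre} $w$, where $f\in\Ann(w)=V_0^*$.

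Since $G=\la H,M\ra$ acts faithfully, a normal subgroup of $H$ is trivial if it is normalised by $M$, or if it equals its conjugate in $G(y)$. We refer to this as \emph{faithfulness}.

\begin{lemma}\label{lem:basic}
Let $u$ be a point of $w$.
\begin{itemize}
\item[(1)] On $V_u$ the groups $M_1$ and $R$ induce $P$ and $U$ respectively, and $M_1/R\cong L_0$.
\item[(2)] $Q_u$ interchanges the other two points of $w$, and $[Q_u,M_1]\leq Q_u\cap M_1\leq R$.
\item[(3)] There is a unique $M_1$-isomorphism from $V_u/\la w\ra$ to $V_0$.
\end{itemize}
\end{lemma}
\begin{proof}
As $|B:M_1|=2$ and $P$ is perfect, $B=QM_1$. The kernel of $M_1$ on $V_0$ is a $2$-group with simple quotient $L_0$, so it is $R$. This gives (1) and (2). An element of $Q_{y'}$ interchanging $x$ and $y$ centralises $M_1/R$, and so gives the isomorphism for $u=y$. It is unique because $V_0$ is absolutely irreducible.
\end{proof}

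\begin{lemma}\label{lem:count}
Let $x_0,\dots,x_m$ be points with $\delta(x_i,x_j)=|i-j|$ and $m\geq1$, and let $w_i$ be the line through $x_{i-1}$ and $x_i$. Let $X\leq Q_{x_m}$ and $X_0=X\cap G(x_0)$. Then $X_0$ fixes $w_1$ and $\dim[V_{x_0},X_0]\leq m$. Moreover, for $z\in G(x_0)$,
\[
\log_2|X:C_X(z)|\leq \tfrac12m(m+1)+\log_2|z^{X_0}|.
\]
\end{lemma}
\begin{proof}
Put $X_i=X\cap G(x_i)$. We show by downward induction that $\dim[V_{x_i},X_i]\leq m-i$. This is clear for $i=m$. If it holds for some $i\geq1$, the $X_i$-orbit of $w_i$ has length at most $2^{m-i}$, so $|X_i:X_{i-1}|\leq 2^{m-i+1}$. Also $X_{i-1}\leq G_1(w_i)$, so Lemma~\ref{lem:basic}(3) gives the claim for $i-1$. Multiplying the indices gives $|X:X_0|\leq 2^{m(m+1)/2}$.
\end{proof}

For a subspace $W$ of $V$ of dimension at most $4$, put $K(W)=O^2(C_H(W))$. This group induces $C_L(W)$ on $V$, and it decreases as $W$ increases. If $w\in W$ then $K(W)=O^2(C_{M_1}(W/\la w\ra))$, so by Lemma~\ref{lem:basic}(3) the same groups arise from all three points of $w$.

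A finite $2$-group $A$ on which $M_1$ acts is \emph{$k$-perfect}, where $1\leq k\leq4$, if $A=[A,K(W)]$ for every $k$-space $W$ containing $w$. This implies that $A$ is $j$-perfect for $1\leq j\leq k$. The property passes to quotients, and to groups generated by invariant $k$-perfect subgroups. The module $V$ is $4$-perfect. The trivial module $1$ is not $1$-perfect, and $V_0^*$ is not $2$-perfect.

The $M_1$-chief factors of $A$ are irreducible $L_0$-modules, which we call its \emph{constituents}. By Lemma~\ref{lem:basic}(2), conjugation by $M$ preserves their isomorphism types, and it also preserves $k$-perfection. If $B$ acts on $A$, every irreducible $M_1$-quotient of $A$ is isomorphic to a $B$-quotient, because $|B:M_1|=2$.

We call the $L$-modules $\Lambda^kV$, for $0\leq k\leq n-1$, \emph{fundamental}, and we call $V$ and $V^*$ \emph{natural}. For $1\leq k\leq n-1$ the $P$-module $\Lambda^kV\cong\Lambda^{n-k}V^*$ is uniserial, with socle $\Lambda^{k-1}V_0$ and head $\Lambda^kV_0$. An irreducible $L_0$-module is \emph{small} if it is $1$, $V_0$ or $V_0^*$.

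Let $\tau\in L$ be a transvection. For a normal $2$-section $X$ of $H$, let $\gamma(X)$ be the sum of $\dim[X_i,\tau]$ over the factors $X_i$ of an $H$-chief series of $X$. If $X\leq Q$ is normal in $H$ and $g\in H$ induces a transvection on $V$, then
\begin{equation}\label{eq:gamma}
\gamma(X)\leq\log_2|X:C_X(g)|.
\end{equation}

\begin{lemma}\label{lem:gamma}
\begin{itemize}
\item[(1)] $\gamma(\Lambda^kV)=\binom{n-2}{k-1}$, which is at least $2n-4$ for $3\leq k\leq n-3$.
\item[(2)] If $X$ is irreducible and not fundamental, then $\gamma(X)\geq 2n-3$.
\item[(3)] If a normal $2$-section $X$ of $H$ has a constituent that is not small, then $\gamma(X)\geq n-2$. If it has two, then $\gamma(X)\geq 2n-4$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) is a direct calculation using $n\geq7$, and (3) follows from (1) and (2).

For (2), by Steinberg's theorem \cite{St} the module $X$ comes from the irreducible module for the algebraic group with a $2$-restricted highest weight $(\lambda_1,\dots,\lambda_n)$, where $\lambda_n=0$. As $X$ is not fundamental, each of $0,1,2$ occurs among the $\lambda_i$. Place $\tau$ in a root subgroup $SL_2(2)$, whose elements of order $3$ are conjugate to $\mathrm{diag}(\omega,\omega^{-1},1,\dots,1)$. The dimension of the $\omega$-eigenspace is the number of $2$-dimensional composition factors for this subgroup, and so is at most $\gamma(X)$.

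Every rearrangement of $\lambda$ beginning with $(1,0)$, $(2,1)$ or $(0,2)$ is a weight contributing to this eigenspace. For at least two of these three beginnings, the remaining $n-2$ entries are not all equal. So there are at least $2(n-2)+1$ such weights.
\end{proof}

For a $P$-module $\sigma$, let $\sigma\up$ be the induced $L$-module, which is also the coinduced module. Suppose a normal $2$-section $X$ of $H$ has an irreducible $B$-quotient $\sigma$. By Frobenius reciprocity there is a nonzero $H$-homomorphism $X\to\sigma\up$. In particular, some chief factor of $X$ has $\sigma$ as a $P$-quotient.

We regard $V_0\up$ as the space of functions $\phi$ on $V\setminus\{0\}$ with $\phi(v)\in V/\la v\ra$. It contains $V$ in the obvious way.

\begin{lemma}\label{lem:glue}
If all composition factors of a submodule $\Phi$ of $V_0\up$ are fundamental, then $\Phi\leq V$. Dually, $V^*$ is the only nonzero quotient of $V_0^*\up$ whose composition factors are all fundamental.
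\end{lemma}
\begin{proof}
If not, we may suppose that $V<\Phi$ and $\Phi/V\cong\Lambda^kV$. For distinct nonzero vectors $v,v'$ spanning $W$, define $\rho_{v,v'}:\Phi\to V/W$ by $\phi\mapsto\phi(v)+\phi(v')+W$. This map commutes with $C_L(W)$ and vanishes on $V$.

The largest quotient of $\Lambda^kV$ centralised by $O_2(C_L(W))$ is $\Lambda^k(V/W)$ if $k\leq n-2$, and is centralised by $C_L(W)$ if $k=n-1$. So $\rho_{v,v'}=0$ unless $k=1$. If $k=1$, then $\rho_{v,v'}$ is $c$ times the natural map, where $c\in\F$ is independent of $(v,v')$ by double transitivity. The maps for the three pairs in $W$ have sum zero, so $c=0$.

Thus for each $\phi\in\Phi$ the cosets $\phi(v)$ are $2$-subsets of $V$ that meet pairwise. There are more than three of them, so they have a common element. Hence $\phi\in V$, a contradiction.
\end{proof}

We quote three further results. Let $\Pi$ be the module of $\F$-valued functions on $V\setminus\{0\}$, and let $\one$ be the constant function $1$. Let $\cC_k$ be the Reed--Muller code of polynomial functions of degree at most $k$ without constant term.
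\begin{itemize}
\item[(Q1)] The submodules of $\Pi$ are the $\cC_k$ and the $\cC_k\oplus\la\one\ra$ for $0\leq k\leq n-1$, and $\cC_k/\cC_{k-1}\cong\Lambda^kV^*$ \cite{BS}.
\item[(Q2)] For $m\geq6$, the group $H^1(L_m(2),\Lambda^k\F^m)$ is zero for all $k$. Also $H^2(L,V^*)=H^2(L,\Lambda^2V^*)=0$ \cite{Bell}.
\item[(Q3)] Let $X$ be a finite group with $X/O_2(X)\cong S_3$ and $C_X(O_2(X))\leq O_2(X)$. If no nontrivial characteristic subgroup of a Sylow $2$-subgroup is normal in $X$, then $X$ has exactly one noncentral chief factor in $O_2(X)$ \cite{Bau,Stell}.
\end{itemize}
Each element of $Q$ determines the set of lines on $x$ whose other two points it interchanges. This identifies $\cC:=Q/G_2(x)$ with a nonzero submodule of $\Pi$.

\section{Determining the distance factors}

We first dispose of a degenerate case.

\begin{proposition}\label{prn:deg}
Suppose that $Q\cap R\leq Q_y$. Then $G_2(x)=1$, and $M$ has a normal subgroup of order $3$ that is transitive on $\Delta(w)$.
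\end{proposition}
\begin{proof}
Here $N=Q\cap R$ equals $G_2(w)$ and has index $2$ in each of $Q_x,Q_y,Q_{y'}$. Let $X$ be generated by these three groups. Then $X$ centralises $M_1/N\cong P$, which has trivial centre. Hence $X/N\cong S_3$ and $Q$ is a Sylow $2$-subgroup of $X$. Put $T=O^2(X)$, so that $M=TB$. If $T$ centralises $N$, then $|T|=3$, and $G_2(x)\leq N$ is trivial by faithfulness.

Suppose not, so that $C_X(N)\leq N$. By faithfulness no nontrivial characteristic subgroup of $Q$ is normal in $X$. In particular $T$ does not centralise $\Omega_1Z(Q)\leq Z(N)$. By (Q3), $E_w=[N,T]$ is a four-group in $Z(N)$, and $N=E_w\times C_N(t)$ for $t\in T$ of order $3$. Moreover $C_Q(E_w)=N$, and $[E_w,Q]=\la z_w\ra$ has order $2$.

The group $H$ permutes the conjugates $E_v$, for $v\in\Delta(x)$, doubly transitively. If they commute, they generate a normal subgroup of $H$ lying between $E_w$ and $N$. This subgroup is normalised by $T$, contrary to faithfulness. So no two of them commute, and the $z_v$ are all equal, to $z$ say. Take three distinct lines $v_i\neq w$ on $x$, and $e_i\in E_{v_i}\setminus\la z\ra$. Then $e_i\notin N$ and $[e_i,e_j]=z$ for $i\neq j$. So $e_1e_2$ and $e_1e_3$ lie in $N$ and have commutator $z$. This is impossible, since $[N,N]\leq C_N(t)$.
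\end{proof}

For the remainder of this section we assume
\begin{equation}\tag{$*$}
Q\cap R\not\leq Q_y.
\end{equation}
Then $R\cap Q_u$ induces $U$ on $V_{u'}$ for any two distinct points $u,u'$ of $w$. Consequently
\begin{equation}\label{eq:R}
R=(R\cap Q_x)(R\cap Q_y),\qquad |Q:Q\cap Q_y|=2^n,\qquad R\cap Q_y\neq R\cap Q_{y'}.
\end{equation}

\begin{lemma}\label{lem:top}
If $G_2(x)\neq1$ then $\gamma(Q/G_3(x))\geq n-2$.
\end{lemma}
\begin{proof}
If $G_2(x)\neq G_3(x)$, the action on $V_y$ gives $G_2(x)/G_3(x)$ a quotient $V_0^*$. So one of its chief factors has a $P$-quotient $V_0^*$. That factor is neither trivial nor natural, and the result follows.

Suppose that $G_2(x)=G_3(x)$ and $\gamma(\cC)<n-2$. Then $\cC$ is $\la\one\ra$, $\cC_1$ or $\cC_1\oplus\la\one\ra$. The $P$-module $(Q\cap R)/G_2(x)$ of words vanishing at $w$ is respectively $0$, $V_0^*$ or $V^*$. By $(*)$ it has a quotient $V_0^*$. So $\cC=\cC_1$ and $G_2(x)=Q_x\cap Q_y=G_2(y)$, contrary to faithfulness.
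\end{proof}

We aim to show that $G_3(x)=1$. \emph{Until Proposition~\ref{prn:depth} we suppose that $G_3(x)\neq1$.} Choose a minimal normal subgroup $Y=Y_x$ of $H$ in $G_3(x)$, and define $Y_u$ for every point $u$ by conjugation. Then $Y\leq Z(Q)$ is an irreducible $L$-module. Let $d$ be the least value of $\delta(u,u')$ for which $Y_u\not\leq Q_{u'}$. Then $d\geq2$. For a point $u$ and a line $v$ put
\[
Y^r(u)=\la Y_{u'}\mid\delta(u,u')\leq r\ra,\qquad Y^r(v)=\la Y^r(u)\mid u\in\Delta(v)\ra,\qquad Y^{-1}(v)=\bigcap_{u\in\Delta(v)}Y_u .
\]
For $0\leq r<d$ we have $Y^{r-1}(w)\leq Y^r(x)\leq Q$. We put
\[
A_r=Y^r(x)/Y^{r-1}(w)
\]
and, if also $r\geq1$,
\[
F_r=Y^r(x)/Y^{r-1}(x),\qquad J_r=Y^{r-1}(w)/Y^{r-1}(x).
\]
Thus $A_r=F_r/J_r$, and $A_r\neq1$ by faithfulness. The $H$-conjugates of $J_r$ generate $F_r$. The group $J_r$ is the product of the images of $Y^{r-1}(y)$ and $Y^{r-1}(y')$, and each image is a nontrivial quotient of an $M$-conjugate of $A_{r-1}$. Let $\bar F_r=F_r/[F_r,Q]\Phi(F_r)$, and let $\bar J_r$ be the image of $J_r$ in $\bar F_r$.

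\begin{lemma}\label{lem:start}
Let $1\leq r<d$, and suppose that all constituents of $\bar J_r$ are trivial. If $\gamma(F_r)<3n-5$ then $A_r$ is $4$-perfect. If $\gamma(F_r)<3n+5$ then $A_r$ is $3$-perfect.
\end{lemma}
\begin{proof}
Suppose that $A_r\neq[A_r,K(W)]$, where $w\in W$ and $\dim W=k\in\{3,4\}$. Since $C_H(W)/K(W)$ is a $2$-group, there is a nonzero $C_H(W)$-invariant homomorphism $\lambda:F_r\to\F$ that vanishes on $J_r$. As $Q\leq C_H(W)$, it factors through $\bar F_r$.

The perfect group $P$ centralises $\bar J_r$. So each $e\in\bar J_r$ has a well defined conjugate $e_v$ for every $v\in\Delta(x)$, with $e_w=e$. These conjugates span $\bar F_r$, so we can choose $e$ such that $\phi:v\mapsto\lambda(e_v)$ is nonzero. The submodule of $\Pi$ generated by $\phi$ is $\cC_j$ or $\cC_j\oplus\la\one\ra$ for some $j$, and it embeds in the dual of $\la e^H\ra$.

Now $\phi(w)=0$ and $\phi$ is constant on $V\setminus W$. So one of $\phi$ and $\phi+\one$ is nonzero and supported in $W$. With a suitable value at $0$, it is a polynomial function of degree at most $j$ on $V$. Such a function has at least $2^{n-j}$ nonzero values, so $j\geq n-k$. Hence $\Lambda^iV$ is a chief factor of $F_r$ for $1\leq i\leq n-k$. If $k=4$, Lemma~\ref{lem:gamma} gives $\gamma(F_r)\geq1+(n-2)+(2n-4)=3n-5$. If $k=3$, the factor $\Lambda^4V$ adds at least $10$.
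\end{proof}

\begin{lemma}\label{lem:grow}
Let $0\leq r<d$, and suppose that $A_r$ is $k$-perfect with $k\geq2$.
\begin{itemize}
\item[(1)] We have $r+1<d$, and $A_{r+1}$ is $(k-1)$-perfect.
\item[(2)] If $k=4$, then $r+2<d$ and $\gamma(F_{r+1})+\gamma(F_{r+2})\geq3n-6$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The group $Y^{r-1}(w)$ lies in $Q_u$ for each point $u$ of $w$. So the group induced by $Y^r(x)$ on $\Delta(w)$ is a quotient of $A_r$, and is therefore trivial. Thus $Y^r(x)\leq R$, and the subgroup of $U\cong V_0^*$ that it induces on $V_y$ is again a quotient of $A_r$. As $V_0^*$ is not $2$-perfect, $Y^r(x)\leq Q_y$. Hence $r+1<d$.

The group $J_{r+1}$ is $k$-perfect. Let $W'$ be a $(k-1)$-space containing $w$, and let $J$ be the conjugate of $J_{r+1}$ belonging to $v\in\Delta(x)$. Choose a $k$-space $W$ containing $W'$ and $v$. Then $J=[J,K(W)]\leq[F_{r+1},K(W')]$. These conjugates generate $F_{r+1}$, so $F_{r+1}=[F_{r+1},K(W')]$.

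(2) By (1), $r+2<d$, and both $J_s$ and $A_s$ are $2$-perfect for $s\in\{r+1,r+2\}$. We claim that for each such $s$, either
\begin{itemize}
\item[(a)] $F_s$ has a chief factor that is not fundamental, or
\item[(b)] no irreducible quotient of $A_s$ is small.
\end{itemize}
If (b) fails, then $A_s$ has a quotient $V_0$, since $1$ and $V_0^*$ are not $2$-perfect. We obtain an $H$-homomorphism $F_s\to V_0\up$ with nonzero image $\Phi$. The image of $J_s$ generates $\Phi$ and consists of functions vanishing at $w$. If $\Phi\leq V$, this image is $\la w\ra$, which is not $2$-perfect. So $\Phi\not\leq V$, and Lemma~\ref{lem:glue} gives (a).

In either case $\gamma(F_s)\geq n-2$. If (a) holds for one value of $s$, the result follows from Lemma~\ref{lem:gamma}(2). Otherwise (b) holds for both values. Then $J_{r+2}$ and $F_{r+2}/J_{r+2}$ each have a constituent that is not small, so $\gamma(F_{r+2})\geq2n-4$.
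\end{proof}

Call a sequence of points $x_0,\dots,x_d$, with lines $w_1,\dots,w_d$ as in Lemma~\ref{lem:count}, a \emph{critical path} if $Y_{x_0}\not\leq Q_{x_d}$. By the minimality of $d$,
\begin{equation}\label{eq:inQ}
Y_{x_0}\leq Q_{x_{d-1}}\qquad\text{and}\qquad Y^r(x_d)\leq Q_{x_{r+1}}\quad(0\leq r<d).
\end{equation}
If $z\in Y_{x_0}\setminus Q_{x_d}$ fixes $x_d$, then $z\in R_{w_d}$, so $z$ induces a transvection on $V_{x_d}$. In this case \eqref{eq:gamma} and Lemma~\ref{lem:count} give, for $0\leq r<d$,
\begin{equation}\label{eq:main}
\gamma(Y)+\sum_{s=1}^r\gamma(F_s)\leq\tfrac12(r+1)(r+2)+\log_2|z^{X_0}|,\qquad X_0=Y^r(x_d)\cap G(x_0).
\end{equation}

\begin{lemma}\label{lem:case1}
$Y$ is neither trivial nor isomorphic to $V^*$.
\end{lemma}
\begin{proof}
Suppose otherwise. The image of $Y_y$ in $\bar F_1$ is centralised by $R\cap Q_x$ and by $R\cap Q_y$, and so by $R$. It is therefore a quotient of the trivial module $Y_y/[Y_y,R]$. The same holds for $y'$, so Lemma~\ref{lem:start} applies with $r=1$.

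Take a critical path and $z\in Y_{x_0}\setminus Q_{x_d}$. The orbit of $z$ under a subgroup of $G(x_0)$ fixing $w_1$ has length $1$ if $Y$ is trivial, and at most $2^{n-1}$ if $Y\cong V^*$.

Suppose first that $z$ fixes $x_d$. By \eqref{eq:main},
\[
\gamma(F_1)+\dots+\gamma(F_r)\leq\tfrac12(r+1)(r+2)+n-2\qquad(r<d).
\]
So $\gamma(F_1)\leq n+1$, and $A_1$ is $4$-perfect. In particular $\gamma(F_1)\geq1$. By Lemma~\ref{lem:grow} we may take $r=3$, and we obtain $3n-5\leq n+8$. This contradicts $n\geq7$.

Hence $z$ interchanges $x_d$ with the third point $x_d'$ of $w_d$. By $(*)$ there is $g\in R_{w_d}\cap Q_{x_d'}$ acting nontrivially on $V_{x_d}$. Then $g^z\in Q_{x_d}$, so $g^{-1}g^z=z^gz$ induces a transvection on $V_{x_d}$. Apply Lemma~\ref{lem:count} with $m=2$ to $z$ and to $z^g$. Each has a centraliser of index at most $2^{n+2}$ in $Y^1(x_d)$. So $\gamma(F_1)\leq2n+4$, and $A_1$ is $3$-perfect. By Lemma~\ref{lem:grow}(1), $A_2$ is $2$-perfect and $d\geq4$.

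Now $X=Y^2(w_d)$ lies in $Q_{x_3}$, so $\log_2|X:C_X(z)|\leq n+5$ by Lemma~\ref{lem:count}. For $r=0,1,2$, consider the images of $Y^r(x_d)$ and $Y^r(x_d')$ in $Y^r(w_d)/Y^{r-1}(w_d)$. They are conjugates of $A_r$, they are distinct by faithfulness, and $z$ interchanges them. So the fixed points of $z$ in either one lie in their intersection, which is a proper $G_1(w_d)$-invariant subgroup. Its index is at least $2$ for $r=0$. For $r=1,2$ its index is at least $2^{n-1}$, because $A_r$ has no trivial quotient. Hence $2n-1\leq n+5$, a contradiction.
\end{proof}

For a critical path write $D=Y_{x_0}\cap G(x_d)$ and $D'=Y_{x_d}\cap G(x_0)$. These have index at most $2$ in $Y_{x_0}$ and $Y_{x_d}$. They induce groups of transvections on $V_{x_d}$ and $V_{x_0}$, with centres $w_d$ and $w_1$ respectively. Let $2^a$ and $2^{a'}$ be the orders of these groups.

\begin{lemma}\label{lem:case2}
$Y\cong\Lambda^2V^*$, and there is a critical path with $a,a'\geq n-3$.
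\end{lemma}
\begin{proof}
Suppose that $a=0$ for every critical path. Take such a path, and $z\in Y_{x_0}$ moving $x_d$ to $x_d'$. Then $D'\leq Q_{x_0}$, so $D'$ centralises $z$ and lies in $Y_{x_d}\cap Y_{x_d'}$. By faithfulness this intersection has index exactly $2$ in $Y_{x_d}$. So $Y$ has a trivial $P$-quotient and embeds in $\Pi$. By (Q1) this contradicts Lemma~\ref{lem:case1}.

So we may choose a critical path with $a\geq1$, and $z\in D\setminus Q_{x_d}$. The subgroup $Y_{x_d}\cap Q_{x_0}$ is centralised by $D$ and has index at most $2^{a'+1}$ in $Y_{x_d}$. Thus $\gamma(Y)\leq a'+1\leq n$, and $Y$ is $V$, $\Lambda^2V$ or $\Lambda^2V^*$.

If $Y\cong V$ then $A_0$ is $4$-perfect. By Lemma~\ref{lem:grow} we may take $r=2$ in \eqref{eq:main}, and $|z^{X_0}|\leq2^3$ by Lemma~\ref{lem:count}. This gives $3n-5\leq9$, which is false.

Hence $\gamma(Y)=n-2$ and $a'\geq n-3$. Reversing the path gives $a\geq n-3$. On $\Lambda^2V$, two distinct transvections with the same centre have a common fixed space of codimension $\binom{n-1}2-\binom{n-3}2=2n-5$. This exceeds $n$, whereas $D$ centralises a subgroup of index at most $2^n$ in $Y_{x_d}$. So $Y\cong\Lambda^2V^*$.
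\end{proof}

\begin{proposition}\label{prn:depth}
$G_3(x)=1$.
\end{proposition}
\begin{proof}
Take the path given by Lemma~\ref{lem:case2}, and view $Y_{x_0}$ as the space of alternating forms on $V_{x_0}$. We first show that there is $z\in D\setminus Q_{x_d}$ whose orbit under $S=Q_{x_d}\cap G(x_0)$ has length at most $2^{n-1}$.

The space $E=\{\beta(w_1,\cdot)\mid\beta\in D\}$ has codimension at most $1$ in $\Ann(w_1)$. Let $E'\leq\Ann(w_1)$ correspond to the transvections induced by $D'$, so that $\dim E'\geq4$. The commutator of $\beta$ with the transvection given by $f$ is $f\wedge\beta(w_1,\cdot)$. So $[D,D']=E'\wedge E$. This subgroup lies in $Y_{x_d}$ and is therefore centralised by $S$. Given $0\neq h\in E$, choose $f_1,f_2\in E'$ with $h,f_1,f_2$ independent. Then $S$ preserves $\la f_1,h\ra\cap\la f_2,h\ra=\la h\ra$. Thus $S$ centralises $E$.

If $E=\Ann(w_1)$, then $S$ acts by transvections with centre $w_1$, and any $z$ will do. Otherwise $E=\Ann(W)$ for a $2$-space $W$ containing $w_1$, and $D$ is the hyperplane of forms vanishing on $W$. It is spanned by the forms $f\wedge h$ with $f\in E$, so we may take $z$ of this shape. As $S$ fixes $f$ and $w_1$, the orbit of $z$ lies in $f\wedge(h+\Ann(w_1))$, as required.

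Apply \eqref{eq:gamma} and Lemma~\ref{lem:count} to $X=Q_{x_d}$. This gives $\gamma(Q)\leq\frac12d(d+1)+n-1$. On the other hand $\gamma(Q)\geq2n-4$, by Lemma~\ref{lem:top} and since $Y\leq G_3(x)$. Hence $d\geq3$. Also \eqref{eq:main} gives
\begin{equation}\label{eq:last}
\gamma(F_1)+\dots+\gamma(F_r)\leq\tfrac12(r+1)(r+2)+1\qquad(r<d).
\end{equation}

In particular $\gamma(F_1)\leq4<n-2$, so every chief factor of $F_1$ is trivial or natural. The constituents of $J_1$ are small and are constituents of $Y$, so they are all $V_0^*$. Say there are $m\geq1$ of them. Take the normal closures in $H$ of the terms of a $B$-chief series of $J_1$. They form a series of $F_1$ with $m$ factors, each centralised by $Q$ and each a quotient of $V_0^*\up$. By Lemma~\ref{lem:glue}, $F_1$ has at most $m$ chief factors, all isomorphic to $V^*$. Hence $\gamma(F_1)\geq1$, and every constituent of $A_1=F_1/J_1$ is trivial.

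So every constituent of $J_2$ is trivial. By \eqref{eq:last}, $\gamma(F_2)\leq7$, and Lemma~\ref{lem:start} shows that $A_2$ is $4$-perfect. In particular $\gamma(F_2)\geq1$. By Lemma~\ref{lem:grow} we may take $r=4$ in \eqref{eq:last}. We obtain $3n-4\leq16$, a contradiction.
\end{proof}

\begin{proposition}\label{prn:Q}
The group $Q$ is elementary abelian, $Q/G_2(x)\cong V^*$, and one of the following holds.
\begin{itemize}
\item[(1)] $G_2(x)=1$.
\item[(2)] $Q$ is the module of symmetric bilinear forms on $V$, and $G_2(x)$ is the submodule of alternating forms.
\end{itemize}
\end{proposition}
\begin{proof}
Put $N=Q_x\cap Q_y$. An element of $Q\setminus M_1$ interchanges $R\cap Q_y$ and $R\cap Q_{y'}$. So \eqref{eq:R} gives
\begin{equation}\label{eq:obs}
[Q,R]\not\leq N\qquad\text{and}\qquad Q\cap Z(H)\leq G_2(x).
\end{equation}
It also shows that if $Q$ is abelian, then $R$ centralises $N$.

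Suppose that $G_2(x)=1$. By \eqref{eq:obs}, $Q=\cC_k$ for some $k\geq1$. For $q\in Q$, the function $\partial q:v\mapsto q(v+w)+q(v)$ is a polynomial of degree at most $k-1\leq n-2$ on $V_0$, and every such polynomial arises. The commutator of $q$ with the transvection given by $f$ is $f\,\partial q$. A nonzero polynomial of degree at most $n-2$ on $V_0$ is not supported on $\{0\}$, so $C_Q(R)=\ker\partial$. In particular $[Q,R]\leq C_Q(R)$. If $k\geq2$ then $|Q:C_Q(R)|\geq2^n$, so $C_Q(R)=N$, contrary to \eqref{eq:obs}. Thus $Q\cong V^*$.

Now let $Y\leq G_2(x)$ be a minimal normal subgroup of $H$. As $G_3(x)=1$, we have $Y\not\leq Q_y$, so $Y$ has a $P$-quotient $V_0^*$. For $z\in Y\setminus Q_y$, apply \eqref{eq:gamma} and Lemma~\ref{lem:count} with $m=1$ and $X=Q_y$. Since $Q_y\cap H\leq R$, we get
\[
\gamma(Q)\leq1+\log_2|z^R|\leq n.
\]
Hence $Y\cong\Lambda^2V^*$. We may take $z=f\wedge h$ with $f(w)=0$ and $h(w)=1$. Then $|z^R|=2^{n-2}$, and so $\gamma(Q/Y)\leq1$.

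An element of $G_2(x)$ induces transvections on $V_y$ and $V_{y'}$, given by two elements of $V_0^*$. Their sum defines a $B$-homomorphism $G_2(x)\to V_0^*$. It vanishes on $Y$, because $Q$ centralises $Y$ and interchanges $y$ and $y'$. Since $\gamma(Q/Y)\leq1$, it vanishes identically. So the action on $V_y$ is a $B$-homomorphism, and it embeds $G_2(x)$ in $V_0^*\up$. Therefore $G_2(x)\leq Z(Q)$ and $G_2(x)\cap Z(H)=1$. By \eqref{eq:obs}, $Q\cap Z(H)=1$.

We claim that $G_2(x)/Y$ has only trivial chief factors. This is clear if $\gamma(\cC)\geq1$. Otherwise $|\cC|=2$ and $G_2(x)=Q\cap R=YN$. Then $N\leq G_2(x)\cap G_2(y)$ is central in $Q_x$ and $Q_y$, so $R$ centralises $N$, and hence $G_2(x)/Y$. The claim follows.

Suppose that $H$ has a normal subgroup $Y\la e\ra\leq Q$ of order $2|Y|$. Then $e^2$ is an $H$-invariant element of $Y$, so $e^2=1$. The map $q\mapsto[e,q]$ is an $H$-homomorphism $Q/Y\to Y$, so it is trivial. Thus $Y\la e\ra$ is an $L$-module, and it splits by (Q2). This contradicts $Q\cap Z(H)=1$. It follows that $G_2(x)=Y$ and $\one\notin\cC$, whence $\cC\cong V^*$. Write $f_q\in V^*$ for the image of $q\in Q$.

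Squaring gives an $H$-equivariant map $V^*\to Y$. The stabiliser of a nonzero element of $V^*$ fixes no nonzero element of $\Lambda^2V^*$. So $Q$ is elementary abelian. Now
\[
|Q:C_Q(R)|\geq|Y:C_Y(R)|\,|\cC:C_{\cC}(R)|=2^n,
\]
so $N=C_Q(R)$. If $Q$ were the direct sum $Y\oplus V^*$, we would have $[Q,R]\leq C_Q(R)$. So by \eqref{eq:obs} the extension does not split.

The $P$-module $Q/N$ has the submodule $YN/N\cong V_0^*$ of index $2$. It splits over $L_0$ by (Q2), and $U$ acts on it nontrivially by \eqref{eq:obs}. Hence $Q/N\cong V^*$. Conjugating the map $Q\to V^*$ by $H$, we attach to each $q\in Q$ and each nonzero $v\in V$ a linear form $\beta_q(v,\cdot)$. We have $\beta_q(v,v)=f_q(v)$, and $\beta_q=q$ for $q\in Y$.

For distinct nonzero $v,v'$, the expression $\beta_q(v,v')+\beta_q(v',v)$ depends linearly on $f_q$ alone, and is invariant under the stabiliser of $\{v,v'\}$. So it equals $c\,f_q(v+v')$ for a constant $c\in\F$. If $c=1$, then $\beta_q(v,v')+f_q(v')$ is symmetric, linear in $v'$ and zero on the diagonal. It is thus an alternating form, and this gives an $L$-projection $Q\to Y$, which is impossible. So $c=0$, and $q\mapsto\beta_q$ embeds $Q$ in the module of symmetric bilinear forms. The dimensions agree, so (2) holds.
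\end{proof}

Theorem~\ref{thm:A} follows from (Q1) and Propositions~\ref{prn:deg}, \ref{prn:depth} and~\ref{prn:Q}.

\section{Determination of the amalgams}

\begin{proposition}\label{prn:am1}
If $(*)$ fails, the amalgam $\{H,M\}$ is determined up to isomorphism by the code $\cC$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prn:deg}, $H$ acts faithfully on the points collinear with $x$. So $H\leq C_2\wr L=\Pi\rtimes L$, with $H\cap\Pi=\cC$. By (Q1) and (Q2), $H^1(L,\Pi/\cC)=0$, so $H$ is conjugate to $\cC\rtimes L$. Thus $\cC$ determines the chain $H>B>M_1$. Finally $M=T\rtimes B$ with $|T|=3$ and $C_B(T)=M_1$.
\end{proof}

\begin{proposition}\label{prn:am2}
If $(*)$ holds, each of the two cases of Proposition~\ref{prn:Q} gives at most one amalgam up to isomorphism.
\end{proposition}
\begin{proof}
By (Q2), $H\cong Q\rtimes L$. So the pair $(H,B)$ is determined up to isomorphism. The group $B$ has just one central chief factor, so $M_1$ is its only subgroup of index $2$. It now suffices to show that conjugation identifies $M$ with $\Aut(M_1)$.

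Put $N=Q_x\cap Q_y$. In case (1), $N=1$. In case (2), $N=C_Q(R)$ is the module of symmetric bilinear forms on $V_0$, which is uniserial with socle $\Lambda^2V_0^*$ and head $V_0^*$. In both cases $N=G_2(w)$. By \eqref{eq:R}, $R/N\cong V_0^*\oplus V_0^*$. Its three minimal $M_1$-submodules are the groups $(R\cap Q_u)/N$ for $u\in\Delta(w)$, and $M/M_1\cong S_3$ permutes them faithfully. As $M_1$ has no central chief factor, $M$ embeds in $\Aut(M_1)$. We must therefore show that $|\Out(M_1)|\leq6$.

The subgroup $N$ is characteristic in $M_1$. Indeed, in case (2) the group $R$ is nonabelian and $M$ is irreducible on $R/N$, so $N=Z(R)$. The splitting of $H$ gives a complement $L_0$ to $R$ in $M_1$, and all complements are conjugate by (Q2). So, modulo inner automorphisms, any $\alpha\in\Aut(M_1)$ normalises $L_0$. It preserves the isomorphism type of $V_0^*$, so we may further assume that it centralises $L_0$.

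Then $\alpha$ acts on $R/N$ as an element of $\Aut_{L_0}(V_0^*\oplus V_0^*)\cong S_3$. It acts trivially on $N$, which has no nontrivial $L_0$-automorphism. If $\alpha$ also acts trivially on $R/N$, then $r\mapsto[r,\alpha]$ is an $L_0$-homomorphism $R/N\to N$. This map is zero, because $N$ has no submodule $V_0^*$. Hence $|\Out(M_1)|\leq6$.
\end{proof}

\section{Completions}\label{sec:comp}

We now check that every possibility occurs. Let $\cC$ be a nonzero submodule of $\Pi$. By (Q1) there are $2n-1$ choices, and they have distinct orders. The subgroup $C_3^{2^n-1}\rtimes(\cC\rtimes L)$ of $S_3\wr L$ acts on the incidence graph of the vertices and triangles of $H(2^n-1,3)$. This action has type $(n,2;2,2)$, with $G(x)=\cC\rtimes L$ and $G_1(x)=\cC$. The translations along a triangle $w$ form a normal subgroup of order $3$ of $G(w)$. This subgroup is centralised by $G_1(w)$, so $G_1(x)\cap G_1(w)$ lies in $G_1(y)$ and $(*)$ fails.

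In the actions of $L_{n+1}(2)$ and $Sp_{2n}(2)$ in Theorem~\ref{thm:B}, the groups $G(x)$ and $G(w)$ are parabolic subgroups, and $G_1(x)$ has order $2^n$ and $2^{n(n+1)/2}$ respectively. Here $G(w)$ has no normal subgroup of order $3$, so $(*)$ holds by Proposition~\ref{prn:deg}. These groups therefore realise the two cases of Proposition~\ref{prn:am2}. The $2n+1$ amalgams are pairwise nonisomorphic, and Propositions~\ref{prn:am1} and~\ref{prn:am2} show that there are no others. This proves Theorem~\ref{thm:B}.

It remains to return to geometries.

\begin{lemma}\label{lem:geom}
Every action given by Construction~\ref{con} has collineation type.
\end{lemma}
\begin{proof}
Let $x$ and $y$ be points on a line $w$. The group $G_2(x)$ fixes every element of type $3$ incident with $x$, and hence every one incident with $w$. The latter correspond to the $2$-spaces of $V_y$ containing $w$, so $G_2(x)$ induces a $2$-group on $V_y$. As $G_1(x)/G_2(x)$ is a $2$-group, $O^2(G_1(x))\leq G_1(y)$. By symmetry $O^2(G_1(x))=O^2(G_1(y))$, and this group is trivial by faithfulness.
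\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $G(w)$ has no normal subgroup of order $3$. By Lemma~\ref{lem:geom} and Theorem~\ref{thm:B}, the amalgam is that of $L_{n+1}(2)$ or $Sp_{2n}(2)$.

Take an element of type $3$ incident with $x$ and $w$, corresponding to a $2$-space $W$ of $V$. Its stabilisers $H_W$ and $M_W$ in $H$ and $M$ are determined by the amalgam, and $\cY$ is the coset geometry of $G_W=\la H_W,M_W\ra$ with respect to them. Both normalise $K(W)$. So $G_W$ maps onto the subgroup of $\Aut(K(W))$ generated by their images, and this subgroup depends only on the amalgam.

In the completion of Lie type, $G_W$ is a parabolic subgroup with Levi factor $L_3(2)\times L_{n-2}(2)$ or $Sp_4(2)\times L_{n-2}(2)$. There $K(W)$ covers a chief factor on which the Levi factor acts faithfully. Hence the centraliser of $K(W)$ lies in the unipotent radical, and so in $H_W\cap M_W$. The coset geometry of the subgroup of $\Aut(K(W))$ is therefore the Fano plane or the generalised quadrangle of order $(2,2)$. The induced map from $\cY$ is a covering, since both geometries have three points on each line and three lines on each point.
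\end{proof}

\end{document}
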